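\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of the sharp threshold for combs and other trees with many teeth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tooth of a tree is a bare path ending at a leaf. Montgomery proved that a bounded degree tree with $n$ vertices and $\Omega(n/k)$ teeth of length $k=k(n)\geq 10$ is almost surely contained in $\GG(n,(1+\e)\log n/n)$. We give a short proof of this theorem for the whole range of $k$. Apart from elementary probability, it uses only Hall's theorem, the local lemma and P\'osa's lemma.
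\end{abstract}

\section{Introduction}\label{intro}

Does a given spanning tree of bounded degree appear in the binomial random graph $\GG(n,p)$ as soon as $p$ passes the connectivity threshold $\log n/n$? Kahn conjectured that it does, up to a constant factor depending on the maximum degree (see~\cite{KLWcombs}). Alon, Krivelevich and Sudakov~\cite{AKS} confirmed this for trees with linearly many leaves. Kahn, Lubetzky and Wormald~\cite{KLWcombs,KLWcycles} confirmed it for \emph{combs}, the trees formed by hanging paths of a common length from all the vertices of a path. The conjecture was settled by Montgomery~\cite{M19}, and it also follows from the work of Frankston, Kahn, Narayanan and Park~\cite{FKNP}. Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ} recently made the constant independent of the degree.

These general results need a large constant. The best possible constant, $1+\e$, was obtained by Hefetz, Krivelevich and Szab\'o~\cite{HKS} for trees with linearly many leaves or with a bare path of linear length. Here a path in a tree is \emph{bare} if its interior vertices have degree $2$ in the tree. A bare path ending at a leaf is a \emph{tooth}. Our subject is the following theorem, which gives the same constant for combs and their relatives.

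\begin{theorem}[Montgomery~{\cite[Theorem 1.1]{Mcombs}}]\label{main}
Fix $\alpha,\e>0$ and $\Delta\in\mathbb{N}$, and let $k=k(n)\geq 10$. If $T$ is a tree with $n$ vertices, maximum degree at most $\Delta$, and at least $\alpha n/k$ teeth of length $k$, then $\GG(n,(1+\e)\log n/n)$ almost surely contains a copy of $T$.
\end{theorem}

We keep the broad plan of~\cite{Mcombs}. Some teeth are shortened and given a flexible end, the unused vertices are covered by paths cut from two cycles, and these paths are matched to the shortened teeth. The difficulty is that the matching has to be found in a graph which is too sparse to have one for free. As in~\cite{Mcombs}, we therefore make the paths end at \emph{good} vertices, those with many edges to the flexible ends.

The main simplification is that we reveal only \emph{how many} such edges each vertex has. Where the edges go stays hidden until all the paths have been chosen. After doing the same on the side of the teeth, we are left with a bipartite graph in which both classes choose their neighbours at random, as in a theorem of Walkup~\cite{Walkup}, and one short union bound gives Hall's condition.

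In~\cite{Mcombs} these edges are revealed first, so Hall's condition has to be secured for all possible sets of ends at once. That argument uses a second family of flexible subgraphs and repeated passage to expanding subgraphs, and is carried out for $k\leq\log^9n$. Larger $k$ is covered by a separate universality theorem for trees with long bare paths, which rests on an absorption result from~\cite{Mold}; an alternative argument is also sketched there. We need none of these steps, and the universality theorem is neither used nor reproved here. We also avoid dividing $T$ into subtrees. Our flexible ends are explicit graphs, called ladders, and they are embedded together with the rest of the tree in one step.

Section~\ref{tools} proves four lemmas of a standard kind. Ladders are defined in Section~\ref{ladders}, and Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Preliminaries}\label{tools}

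\subsection{Notation}
Throughout, $n$ is large, and \emph{almost surely} means with probability tending to $1$ as $n\to\infty$. The length of a path is its number of edges, and $|G|$ is the number of vertices of $G$. We write $N(X)$ for the set of all vertices with a neighbour in $X$; this set may meet $X$. Let
\[
L=\log n,\qquad d=\lfloor L^{1/10}\rfloor,\qquad t=\lceil n/L^{1/2}\rceil,\qquad r=1+\lceil L/\log(d-1)\rceil .
\]
Thus $d\to\infty$, $dt=o(n)$, $r=o(L)$ and $(d-1)^{r-1}\geq t$.

\subsection{Expanders and almost spanning subgraphs}

\begin{defn}
Let $G$ be a graph with $n$ vertices. A set $U\subset V(G)$ is \emph{rich} if every vertex of $G$ has at least $L^{9/10}$ neighbours in $U$. We call $G$ an \emph{expander} if
\begin{itemize}
\item[(E1)] there is an edge between any two disjoint sets of $t$ vertices, and
\item[(E2)] $|N(X)\cap U|\geq d|X|$ whenever $U$ is rich and $X\subset V(G)$ has $|X|\leq 2t$.
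\end{itemize}
\end{defn}

Any set containing a rich set is rich. We say that a graph is \emph{grown from} a set $R$ if it can be obtained from the edgeless graph on $R$ by repeatedly adding either a leaf or an \emph{ear}, that is, a path with $2r$ new interior vertices between two distinct old vertices.

The next lemma is a case of the extendability method of Glebov, Johannsen and Krivelevich (see~\cite{Glebov,M19,DKN}), which builds on work of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Haxell}. We include the usual proof.

\begin{lemma}\label{embed}
Let $G$ be an expander, let $U$ be rich and let $R\subset V(G)\setminus U$. Suppose that $F$ is grown from $R$, has maximum degree at most $d$, and satisfies $|F|-|R|\leq |U|-4dt$. Then $F$ has an embedding in $G$ which fixes $R$ and sends all other vertices into $U$.
\end{lemma}

\begin{proof}
Consider subgraphs $S\subset G$ with $R\subset V(S)\subset R\cup U$. Put $w_S(x)=d-\deg_S(x)$ for $x\in V(S)$ and $w_S(x)=d-1$ for all other $x\in V(G)$, and let
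\[
f_S(X)=|(N(X)\cap U)\setminus V(S)|-\sum_{x\in X}w_S(x).
\]
Call $S$ \emph{extendable} if $f_S(X)\geq 0$ for all $X\subset V(G)$ with $|X|\leq 2t$. By (E2), the edgeless graph on $R$ is extendable. If $v\in V(S)$ has a neighbour $y\in U\setminus V(S)$, then
\begin{equation}\label{change}
f_{S+vy}(X)=f_S(X)-\mathbf{1}[y\in N(X)]+\mathbf{1}[v\in X]\leq f_S(X).
\end{equation}
So deleting a leaf which lies in $U$ preserves extendability. Clearly, so does adding an edge of $G$ between two vertices of $S$. We now follow the construction of $F$, keeping $S$ extendable. At most $6t$ temporary vertices will be in use at any time, so we always have $|U\setminus V(S)|\geq 3dt$.

\emph{Adding a leaf at $v$, where $\deg_S(v)<d$.} Call $X$ \emph{tight} if $|X|\leq 2t$ and $f_S(X)=0$. If $t\leq|X|\leq 2t$, then (E1) gives $f_S(X)\geq 3dt-3t-2dt>0$. Hence tight sets have fewer than $t$ vertices. As $f_S$ is submodular, any two tight sets $X,X'$ satisfy
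\[
0\leq f_S(X\cup X')\leq f_S(X)+f_S(X')-f_S(X\cap X')\leq 0,
\]
so their union is tight. Thus the union $X^*$ of all tight sets avoiding $v$ is tight. Since $f_S(X^*\cup\{v\})\geq0$ and $w_S(v)\geq1$, the vertex $v$ has a neighbour $y\in U\setminus V(S)$ outside $N(X^*)$. By \eqref{change}, $S+vy$ is extendable.

\emph{Adding an ear between $u$ and $v$.} Adding one leaf at a time, attach to each of $u$ and $v$ a tree with $\lceil t/(d-1)^{r-i}\rceil$ vertices at depth $i$, for $1\leq i\leq r$, in which every vertex has at most $d-1$ children. Each tree has one vertex at depth $1$, exactly $t$ vertices at depth $r$, and at most $2t+r\leq 3t$ new vertices in all. By (E1), some edge joins the two deepest levels, and adding it creates the required ear. Now delete the other new vertices, one leaf at a time.
\end{proof}

\subsection{Finding cycles}

A \emph{booster} of a graph is a non-edge whose addition makes the graph Hamiltonian or increases the length of a longest path. We use P\'osa's lemma~\cite{Posa} in the following form (see~\cite[Section 2.3]{Kriv}). If a graph is connected and not Hamiltonian, and every set $X$ of at most $j$ vertices has $|N(X)\setminus X|\geq 2|X|$, then the graph has at least $(j+1)^2/2$ boosters.

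\begin{lemma}\label{cycle}
Let $G$ be an expander, let $U$ be rich and let $q=\Omega(L/n)$. Add each pair of vertices of $U$ to $G[U]$ independently with probability $q$. The resulting graph is Hamiltonian with probability $1-o(1)$, uniformly in $G$ and $U$.
\end{lemma}

\begin{proof}
Let $u=|U|$, so that $u\geq 2dt$ by (E2). Every $X\subset U$ with $|X|\leq u/4$ has at least $2|X|$ neighbours in $U\setminus X$, by (E2) if $|X|\leq t$ and by (E1) otherwise. By (E2) each component of $G[U]$ has more than $t$ vertices, so $G[U]$ is connected by (E1). Hence every non-Hamiltonian graph on $U$ containing $G[U]$ has at least $u^2/32$ boosters.

It suffices to add edges in $2u$ rounds, each with probability $q/(2u)$. A round \emph{fails} if it starts with a non-Hamiltonian graph and adds no booster. This has probability at most $e^{-qu/64}=o(1)$, so by Markov's inequality almost surely at most $u$ rounds fail. A longest path can grow at most $u-1$ times, so the final graph is then Hamiltonian.
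\end{proof}

\subsection{Probabilistic results}

We recall two standard facts (see~\cite{AS,JLR}). The first is Chernoff's bound. If $\xi$ is binomial with mean $\mu$, then $e^{-\mu}(e\mu/x)^x$ is an upper bound for $\PP(\xi\leq x)$ when $0<x\leq\mu$, and for $\PP(\xi\geq x)$ when $x\geq \mu$. In particular, $\PP(\xi\leq\mu/2)\leq e^{-\mu/8}$. The second is the local lemma. If each of finitely many events is mutually independent of all but at most $j$ of the others, and has probability at most $1/(e(j+1))$, then with positive probability none of them occurs. Its use below follows Hefetz, Krivelevich and Szab\'o~\cite{HKS}.

\begin{lemma}\label{random}
For all $0<\e\leq 1$ and $\delta>0$ there is $\gamma>0$ such that the following holds almost surely. The graph $\GG(n,(1+\e)L/n)$ is an expander, and it has disjoint vertex sets $Z_1,\ldots,Z_4$, each of size at most $\delta n$, such that every vertex has at least $\gamma L$ neighbours in each $Z_i$.
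\end{lemma}

\begin{proof}
Let $p=(1+\e)L/n$. The probability that (E1) fails is at most $\binom nt^2e^{-pt^2}\leq(e^2Le^{-\sqrt L})^t=o(1)$.

Let $\kappa=\lceil L^{3/4}\rceil$. For $1\leq j\leq n/L^{1/3}$, the probability that some $j$ vertices span at least $\kappa j$ edges is at most
\[
\left(\frac{en}{j}\Big(\frac{ejp}{2\kappa}\Big)^{\kappa}\right)^j\leq\Big(eL^{1/3}\big(eL^{-1/12}\big)^{\kappa}\Big)^j .
\]
These bounds sum to $o(1)$. If (E2) fails for $X$ and $U$, then $X\cup(N(X)\cap U)$ has $j\leq(d+1)|X|\leq n/L^{1/3}$ vertices and spans at least $L^{9/10}|X|/2\geq\kappa j$ edges. So (E2) holds almost surely.

Choose $0<\eta<1$ with $\eta\log(2e/\eta)<\e$. By Chernoff's bound, each degree lies in $[\eta L,6L]$ with probability $1-o(1/n)$, so almost surely all degrees do. Fix such a graph. Colour its vertices independently and uniformly with $c=\lceil1/\delta\rceil+3$ colours, and let $\gamma=\eta/(2c)$. For each vertex, the event that it has fewer than $\gamma L$ neighbours of some colour has probability at most $ce^{-\gamma L/4}$, and is mutually independent of all but at most $36L^2$ of the other such events. By the local lemma, some colouring avoids all these events. Its four smallest classes each have size at most $n/(c-3)\leq\delta n$.
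\end{proof}

The last lemma will give Hall's condition.

\begin{lemma}\label{choices}
Let $M$ be a non-empty finite set and let $|I|\leq5|M|$. Let $N_i$, $i\in I$, be independent random subsets of $M$ with $\PP(N_i\subset M')\leq(|M'|/|M|)^D$ for all $M'\subset M$. Then, with probability tending to $1$ as $D\to\infty$, uniformly in $|M|$,
\[
\Big|\bigcup_{i\in Y}N_i\Big|\geq\min\{|Y|,\,0.9|M|\}\qquad\text{for all }Y\subset I.
\]
\end{lemma}

\begin{proof}
Let $m=|M|$, and note that no $N_i$ is empty. If the conclusion fails, then for some $1\leq j<0.9m$ there is a $j$-subset of $M$ containing $N_i$ for $j$ different indices $i$. The probability of this is at most
\[
\sum_{1\leq j<0.9m}\binom mj\binom{5m}{j}\Big(\frac jm\Big)^{Dj}\leq\sum_{j\geq1}\big(5e^2\cdot0.9^{D-2}\big)^j=o(1).\qedhere
\]
\end{proof}

\section{Ladders}\label{ladders}

The following graph is an explicit, one-ended version of the connectors of~\cite{Mcombs}, which are also built by adding ears and are modelled on P\'osa's rotations.

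\begin{defn}
Let $K\geq1$. Take a path $u_0u_1\ldots u_{2r(K-1)+1}$, and write $a_i=u_{2r(i-1)}$ and $b_i=u_{2r(i-1)+1}$ for $1\leq i\leq K$. Adding the chords $a_ib_{i+1}$, $1\leq i<K$, gives a \emph{$K$-ladder}. The vertices $b_1,\ldots,b_K$ are its \emph{ports}.
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i in {1,2,3,4}{
  \fill (2.6*\i,0) circle (2pt) node[below=2pt] {$a_{\i}$};
  \fill (2.6*\i+0.7,0) circle (2pt) node[below=2pt] {$b_{\i}$};
  \draw (2.6*\i,0) -- (2.6*\i+0.7,0);}
\foreach \i in {1,2,3}{
  \draw[dashed] (2.6*\i+0.7,0) -- (2.6*\i+2.6,0);
  \draw (2.6*\i,0) to[bend left=40] (2.6*\i+3.3,0);}
\end{tikzpicture}
\caption{A $4$-ladder. The dashed lines are paths of length $2r-1$.}
\end{figure}

\begin{lemma}\label{ladder}
A $K$-ladder is obtained from the edge $a_1b_1$ by adding ears. For each $i$, it has a Hamilton path from $a_1$ to $b_i$.
\end{lemma}

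\begin{proof}
The $i$th ear consists of the chord $a_ib_{i+1}$ and the section of the original path from $b_{i+1}$ back to $b_i$. It has $2r$ interior vertices.

We claim that there is a path $P_i$ between $a_i$ and $b_i$ which covers exactly the vertices from $a_i$ onwards. Let $P_K$ be the edge $a_Kb_K$. Given $P_{i+1}$, form $P_i$ by taking the chord $a_ib_{i+1}$, following $P_{i+1}$ to $a_{i+1}$, and walking back along the original path to $b_i$. The original path from $a_1$ to $a_i$, followed by $P_i$, is the required Hamilton path.
\end{proof}

So a tooth which contains a ladder can be continued from any port, and the choice of port does not affect its length. Ladders covering $\Omega(n)$ vertices have $\Omega(n/r)$ ports. As $r=o(L)$, a typical vertex has many neighbours among these ports, however few teeth there are.

\section{Proof of Theorem \ref{main}}\label{proof}

We may assume that $\alpha,\e\leq1$. Let $q=\e L/(4n)$, and take independent random graphs $G_0=\GG(n,(1+\e/2)L/n)$ and $G_1,G_2=\GG(n,q)$ on the same vertex set $V$. It is enough to find $T$ in their union. Once an event has been shown to hold almost surely, we assume that it holds.

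Reveal $G_0$. By Lemma~\ref{random} it is an expander, and for some constant $\gamma>0$ it has disjoint sets $Z_1,\ldots,Z_4$ of size at most $\alpha n/60$, each containing at least $\gamma L$ neighbours of every vertex. Richness always refers to $G_0$, and Lemmas~\ref{embed} and~\ref{cycle} are always applied with $G=G_0$. Fix a vertex $x$ outside the four sets $Z_i$. We write a tooth as $v_0v_1\ldots v_k$, where $v_k$ is the leaf.

If $k>\alpha n/5$, then one tooth is enough. Embed $T-\{v_1,\ldots,v_k\}$ by Lemma~\ref{embed}, with $R=\{x\}$ and $U=V\setminus(Z_2\cup\{x\})\supset Z_1$. The set of unused vertices contains $Z_2$, so by Lemma~\ref{cycle} it almost surely spans a cycle in $G_0\cup G_1$. The image of $v_0$ has a neighbour on this cycle, and walking round from there completes the tooth.

Suppose then that $k\leq\alpha n/5$. Let $s=\lfloor\alpha n/(5k)\rfloor\geq\alpha n/(10k)$ and $h=\lfloor k/2\rfloor\geq5$. Then
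\begin{equation}\label{sizes}
sh\geq\alpha n/30,\qquad |Z_i|\leq sh/2\qquad\text{and}\qquad 4dt\leq sh/2.
\end{equation}
Let $K\geq1$ be the largest integer with $2r(K-1)+2\leq k-h$. Then $2rK>k-h-2\geq k/4$, so
\[
D:=\frac{qKs}{2}\geq\frac{\alpha\e L}{640r}\to\infty .
\]

\paragraph{Step 1: embedding the shortened tree.}
Choose $5s$ teeth of length $k$. As $T$ has at least five leaves, it is not a path, so two of these teeth can meet only in a common first vertex $v_0$. In each of them, delete the last $h$ vertices. Then add chords to turn the last $2r(K-1)+2$ remaining vertices into a $K$-ladder with $b_K=v_{k-h}$. Call the resulting graph $F$. It has $n-5sh$ vertices and maximum degree at most $\max\{\Delta,3\}\leq d$, and by Lemma~\ref{ladder} it can be grown from one vertex.

By \eqref{sizes}, we can embed $F$ in $G_0$ using Lemma~\ref{embed}, with $R=\{x\}$ and $U=V\setminus(Z_2\cup Z_3\cup Z_4\cup\{x\})\supset Z_1$. Let $\cA$ be the set of the $5s$ embedded ladders. Let $W\supset Z_2\cup Z_3\cup Z_4$ be the set of the $5sh$ unused vertices.

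A \emph{tail} is a path on $h$ vertices of $W$ with one end designated as its \emph{head}. By Lemma~\ref{ladder}, it remains to partition $W$ into $5s$ tails and match them to the ladders, so that each head is adjacent to a port of its ladder.

\paragraph{Step 2: revealing degrees.}
For each $w\in W$, reveal only the \emph{number} of edges of $G_1$ from $w$ to the $5sK$ ports. Call $w$ \emph{good} if this number is at least $D$, and \emph{bad} otherwise. These numbers are independent binomial variables with mean $10D$, so the vertices are bad independently, each with probability at most $e^{-D}$. Let $J$ consist of $Z_2$ and all the bad vertices. By Markov's inequality and \eqref{sizes}, almost surely
\[
|J|\leq sh/2+o(n)\leq s(h-1).
\]
For $v\in V$ and $i\in\{3,4\}$, fix $\ell=\lceil\gamma L\rceil$ of the $G_0$-neighbours of $v$ in $Z_i$. The probability that at least half of them are bad is at most $2^\ell e^{-D\ell/2}=o(1/n)$. So $Z_3\setminus J$ and $Z_4\setminus J$ are almost surely rich.

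Choose any set $B$ of $s$ vertices in $W\setminus(J\cup Z_3\cup Z_4)$. For each ladder, reveal only the \emph{number} of edges of $G_2$ from its ports to $B$. Call the ladder \emph{good} if this number is at least $D$, and \emph{bad} otherwise. Here the mean is $2D$, so each ladder is bad with probability at most $e^{-D/4}$. By Markov's inequality, almost surely at most $s$ ladders are bad.

\paragraph{Step 3: finding the tails.}
We partition $W$ into tails so that
\begin{itemize}
\item[(a)] every head is good,
\item[(b)] every vertex of $B$ is a head, and
\item[(c)] each bad ladder has its own head outside $B$ adjacent to one of its ports.
\end{itemize}

Reveal $G_1[J]$. As $J\supset Z_2$ is rich, Lemma~\ref{cycle} almost surely gives a cycle with vertex set $J$. Cut it into at most $s$ paths, each with at most $h-1$ vertices, and call them \emph{pieces}. Let $R$ consist of one end of each piece, the vertices of $B$, and one port of each bad ladder. The set $U=W\setminus(J\cup B\cup Z_4)$ contains $Z_3\setminus J$, so it is rich. All its vertices are good, and $|U|\geq 7sh/2$. Use Lemma~\ref{embed} once to grow disjoint paths from $R$ into $U$, as follows.
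\begin{itemize}
\item Extend each piece to a tail, whose head is the last vertex added.
\item Extend each vertex of $B$ to a tail of which it is the head.
\item Attach a path of $h$ new vertices to the chosen port of each bad ladder. These form a tail, whose head is the vertex next to the port.
\end{itemize}
This takes at most $3sh\leq|U|-4dt$ new vertices, as the lemma requires.

The set $W'$ of vertices of $W$ which are still uncovered contains $Z_4\setminus J$, so it is rich. All its vertices are good, and its size is a multiple of $h$. Reveal $G_1[W']$. By Lemma~\ref{cycle} there is almost surely a cycle with vertex set $W'$. Cut it into tails, taking either end of each as the head. Now (a), (b) and (c) hold.

\paragraph{Step 4: the matching.}
Let $Q$ be the set of the $5s$ heads. Let $H$ be the bipartite graph with classes $\cA$ and $Q$ in which a ladder is joined to a head if the head is adjacent in $G_0\cup G_1\cup G_2$ to one of its ports.

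All our choices have depended only on $G_0$, the numbers revealed in Step~2, and edges of $G_1$ inside $W$. Condition on this information, and recall that no port lies in $W$. For each head, its $G_1$-neighbours among the ports form a uniformly random set of a known size, which is at least $D$ by (a). For each good ladder, its $G_2$-edges from ports to $B$ form a uniformly random subset of the $Ks$ possible pairs, again of a known size at least $D$. All these random sets are independent.

A uniformly random set of a given size at least $D$ lies within a specified proportion $\theta$ of its ground set with probability at most $\theta^D$. As every ladder has $K$ ports, we may apply Lemma~\ref{choices} to the heads, with $M=\cA$, and to the good ladders, with $M=B$. Using (b), and (c) for the bad ladders, we find that almost surely
\begin{align}
|N_H(X)|&\geq\min\{|X|,\,4.5s\}\qquad\text{for all }X\subset Q,\label{heads}\\
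|N_H(Y)|&\geq\min\{|Y|,\,0.9s\}\qquad\text{for all }Y\subset\cA.\label{lads}
\end{align}
Suppose that some $Y\subset\cA$ has $|N_H(Y)|<|Y|$. By \eqref{lads}, $|Y|>0.9s$. Let $X=Q\setminus N_H(Y)$, so that $|X|>5s-|Y|$. There are no edges between $X$ and $Y$, so
\[
|N_H(X)|\leq5s-|Y|<\min\{|X|,\,4.1s\},
\]
contradicting \eqref{heads}. By Hall's theorem, $H$ has a perfect matching.

In each ladder, take a Hamilton path from $a_1$ to a port adjacent to the matched head, and continue along the tail of that head. This restores all the shortened teeth and gives a copy of $T$.\qed

\begin{rmk}
The bound on the degrees of $T$ was used only in the form $\Delta\leq d$. The proof therefore allows $\Delta$ to be as large as $(\log n)^{1/10}$.
\end{rmk}

\end{document}
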